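\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\EE{\mathbb E}
\def\hh{\mathsf h}
\def\CN{\mathcal{CN}}
\def\Cb{\overline C}
\def\Ct{\widetilde C}
\def\lbar{\overline\Lambda}
\def\eop{\hfill$\square$}

\begin{document}
\title{Wireless Network Simplification: the Additive Gap\\ in the Gaussian $N$-Relay Diamond Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the rate that is lost when only $k$ of the $N$ relays of a Gaussian diamond network are switched on. Nazaroglu, \"Ozg\"ur and Fragouli proved that some $k$ relays retain a fraction $\frac{k}{k+1}$ of the cut-set bound up to an additive gap, and that this fraction cannot be improved. Combined with later relaying strategies, their argument gives the gap $\frac{3k}{k+1}\log N+\log k+O(1)$. We determine the optimal gap for all $N$ and $k$, up to an iterated logarithm. Against the cut-set bound, we prove the gap $\frac{3k}{k+1}\log N-2\log k+O(1)$. It is optimal within $\log\log(eN/k)+O(1)$, and within $O(1)$ for the usual closed-form relaxation of that bound.

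Against the capacity itself a smaller gap holds. The optimal gap is $\frac{3k}{k+1}\log\frac Nk$ within $\log\log(ek)+O(1)$, and the iterated logarithm disappears if the fraction is lowered to $\frac{k}{k+1+\epsilon}$ for any fixed $\epsilon>0$. In particular, whenever the capacity is $O(N)$, half of the relays achieve it within a constant. The proof compares the capacities of two networks directly, without approximating either one.
\end{abstract}

\section{Introduction}

Suppose that a source reaches its destination through $N$ parallel wireless relays, and that we can afford to operate only $k$ of them. How much of the capacity must we give up? Write $C$ for the capacity of the whole network, $\Cb$ for its cut-set bound, and $C_k$ for the capacity of the best $k$ relays. Nazaroglu, \"Ozg\"ur and Fragouli \cite[Theorem 1]{NOF} showed that every Gaussian diamond network satisfies
\begin{equation}\label{eq:old}
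C_k\ge \frac{k}{k+1}\,\Cb-\frac{3k}{k+1}\log N-O(k),
\end{equation}
and that no larger fraction is possible. The strategies of \cite{CO,SWF} reduce the last term to $O(\log k)$.

What remains to be understood is the additive gap. It is the dominant loss unless the capacity is of order $k\log N$ or more. The known gap also increases with $k$, although more relays should recover more of the beamforming gain. With $k=N/2$, for example, the known guarantee loses $4\log N$, and switching off half of the relays should not be that expensive.

Our first result is that the gap decreases with $k$:
\begin{equation}\label{eq:intro1}
C_k\ge \frac{k}{k+1}\,\Cb-\frac{3k}{k+1}\log N+2\log k-O(1).
\end{equation}
Here and below $O(1)$ is bounded by a universal constant, independent of $N$, $k$, the channel gains and the SNR.

Part of the gap in \eqref{eq:intro1} is due to the cut-set bound and not to the removal of relays. Our second result therefore compares $C_k$ with $C$:
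\begin{equation}\label{eq:intro2}
C_k\ge \frac{k}{k+1}\Big(C-3\log\frac Nk\Big)-\log\log(ek)-O(1).
\end{equation}
For $k=N/2$ the gaps in \eqref{eq:intro1} and \eqref{eq:intro2} are $\log N$ and $\log\log N$. We also construct networks showing that both bounds are optimal for all $N$ and $k$, up to iterated logarithms.

Inequality \eqref{eq:intro2} cannot be read off from a capacity formula, since to our knowledge the published approximations of $C$ have gaps of order $\log N$. We prove it in two regimes. When $C_k/k$ is large, we use an upper and a lower bound that both have the form of a harmonic sum over cuts. When $C_k/k$ is small, we take an arbitrary code for the whole network and let $k$ relays simulate it.

\section{Related Work and Positioning}

The closest work is \cite{NOF}, which supplies the problem, the idea of selecting a chain of relays greedily, and the staircase network on which our examples are modelled. Chern and \"Ozg\"ur \cite{CO} and Sengupta, Wang and Fragouli \cite{SWF} approximated the capacity of the diamond network within $O(\log N)$. Applying the partial decode-and-forward rate of \cite{CO} to the relays selected in \cite{NOF} replaces $O(k)$ in \eqref{eq:old} by $\log k+O(1)$. This is the strongest earlier form of \eqref{eq:old} that we know. Niesen and Diggavi \cite{ND} obtained a constant-gap approximation for symmetric networks. Other work on simplification changes the model, to multiple antennas \cite{NEOF}, several layers \cite{ESF} or half-duplex relays \cite{CEFT,JMC}.

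Several of our tools have precedents. Lemma~\ref{lem:lb} refines the superposition scheme of \cite{CO}. Wu and \"Ozg\"ur \cite{WO} showed that the cut-set bound is loose for Gaussian relay networks; see also \cite{EGN}. The trade-off behind our converse, Lemma~\ref{lem:ub}, was suggested by Courtade's strong entropy power inequality \cite{Cou}, although the proof uses only classical facts about Fisher information. Our comparison of networks is in the spirit of edge removal \cite{JEH} and network equivalence \cite{KEM}. Lemma~\ref{lem:sat} combines the random relay maps of \cite{ADT} with a known quantizer whose error is exactly Gaussian \cite{Wil,HLLD}.

\section{Model}

We use the model of \cite{NOF}. After normalizing powers and removing phases at the relays, relay $i\in[N]$ and the destination receive
\[
Y_i=\sqrt{g_i}\,X+Z_i,\qquad Y=\sum_{i=1}^N h_iX_i+Z,
\]
where $g_i,h_i\ge0$ are known to all nodes and the noises are independent $\CN(0,1)$. Note that $g_i$ is a power gain and $h_i$ is an amplitude gain. All nodes have average power at most $1$. The relays do not hear each other, so they may process whole blocks at the price of a delay. Logarithms are natural, and $a\lesssim b$ means $a\le Kb$ for a universal constant $K$.

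A \emph{scheme} of length $T$ consists of a variable $\Omega$ known to all nodes, an input $X\in\mathbb C^T$ that may depend on $\Omega$, and relay maps $X_i=f_i(Y_i,\Omega)$, with expected energy at most $T$ at each transmitter. We use the standard characterization
\begin{equation}\label{eq:multi}
C=\sup \tfrac1T I(X;Y\,|\,\Omega),
\end{equation}
where the supremum is over all schemes. Achievability is point-to-point coding over blocks, with $\Omega$ as a time-sharing variable. The converse is Fano's inequality, which also shows that it suffices to take $\Omega$ constant and $X$ finitely valued. We call such schemes \emph{plain}.

Let $C_\Gamma$ be the capacity when only the relays in $\Gamma$ are used, and let $C_k=\max_{|\Gamma|\le k}C_\Gamma$. The cut-set bound is
\[
\Cb=\sup\,\min_{\Lambda\subseteq[N]} I(X,X_\Lambda;Y,Y_{\lbar}\,|\,X_{\lbar}),
\]
where the supremum is over single-letter input laws that meet the power constraints. By \cite[Section V-A]{NOF},
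\[
C\le\Cb\le\Ct:=\min_{\Lambda\subseteq[N]}\Big[\log\Big(1+\sum_{i\in\lbar}g_i\Big)+\log\Big(1+\big(\sum_{i\in\Lambda}h_i\big)^2\Big)\Big].
\]

\section{Main Results}

Throughout, $1\le k<N$.

\begin{theorem}\label{thm:cut}
Every Gaussian $N$-relay diamond network satisfies
\begin{equation}\label{eq:cut}
C_k\ge\frac{k}{k+1}\,\Ct-\frac{3k}{k+1}\log N+2\log k-O(1),
\end{equation}
and hence \eqref{eq:intro1}. For all $N$ and $k$ there is a network for which \eqref{eq:cut} is an equality up to $O(1)$. There is also a network with
\begin{equation}\label{eq:cuttight}
C_k\le\frac{k}{k+1}\,\Cb-\frac{3k}{k+1}\log N+2\log k+\log\log\frac{eN}{k}+O(1).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:cap}
Every Gaussian $N$-relay diamond network satisfies
\begin{equation}\label{eq:cap}
C_k\ge\frac{k}{k+1}\Big(C-3\log\frac Nk\Big)-\log\Big(1+\min\Big\{\frac{C_k}{k},\,\log k\Big\}\Big)-O(1).
\end{equation}
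For all $N$ and $k$ there is a network with $C_k\le\frac{k}{k+1}\big(C-3\log\frac Nk\big)+O(1)$.
\end{theorem}

A slightly smaller fraction removes the iterated logarithm.

\begin{theorem}\label{thm:eps}
Let $0<\epsilon\le1$ and $\rho=\frac{k}{k+1+\epsilon}$. Every Gaussian $N$-relay diamond network satisfies
\[
C_k\ge\rho\Big(C-3\log\frac Nk\Big)-\log\frac1\epsilon-O(1).
\]
For all $N$ and $k$ there is a network with $C_k\le\rho\big(C-3\log\frac Nk\big)+O(1)$.
\end{theorem}

Taking $\epsilon=1$ gives $C-C_k\le 2C/k+3\log(N/k)+O(1)$. Thus, once $k$ is of the order of $C$, the only unbounded loss is the beamforming term $3\log(N/k)$.

\begin{remark}
We do not know whether the iterated logarithms in \eqref{eq:cuttight} and \eqref{eq:cap} are needed. We have not optimized the constants. For bounded $k$, Theorem~\ref{thm:cut} shows that \eqref{eq:old} was already optimal up to a constant.
\end{remark}

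Section~\ref{sec:harm} develops the two harmonic bounds. The guarantee of Theorem~\ref{thm:cut} is proven in Section~\ref{sec:select}, and those of Theorems~\ref{thm:cap} and~\ref{thm:eps} in Section~\ref{sec:sim}. Section~\ref{sec:tight} constructs the networks for all three theorems.

\section{Bounding the Capacity by Harmonic Sums of Cuts}\label{sec:harm}

The cut-set bound sees only the worst cut. In the two bounds below, all nearly tight cuts contribute.

\subsection{An Upper Bound}

A \emph{chain} consists of sets $S_0\subseteq\dots\subseteq S_Q\subseteq[N]$ and numbers $s_0,\dots,s_Q$ with
\[
s_q\ge1+\sum_{i\in S_q}g_i,\qquad s_{q+1}\ge2s_q.
\]
For a chain we write
\[
H_q=\sum_{i\notin S_q}h_i,\qquad c_q=s_q(1+H_q^2).
\]
Clearly $c_q\ge e^{\Ct}$ for each $q$.

\begin{lemma}\label{lem:ub}
Every chain satisfies $\sum_{q=0}^Q 1/c_q\lesssim e^{-C}$.
\end{lemma}

The reason is that a relay which conveys the source signal at a resolution close to its own noise level pays in one of two ways. Either it forwards some noise, or the source signal is less than Gaussian at that resolution. Both costs accumulate along the chain. The proof is in Appendix~\ref{app:ub}.

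\subsection{A Lower Bound}

\begin{lemma}\label{lem:lb}
Let $\Gamma_1,\dots,\Gamma_J$ be sets of relays, called teams, with no relay in more than two teams, and let $\Gamma$ be their union. Let $1=A_0\le A_1\le\dots\le A_J$ satisfy $1+g_i\ge A_j$ for all $i\in\Gamma_j$. Put $b_j=\sum_{i\in\Gamma_j}h_i$ and $b_{J+1}=0$. Then
\[
e^{-C_\Gamma-2}\le\sum_{j=0}^J\frac1{A_j(1+b_{j+1}^2)}.
\]
\end{lemma}

\textit{Proof:} Put $D_j=1+\frac12\sum_{l>j}b_l^2$ and $\Sigma=\sum_{j=0}^J1/(A_jD_j)$. Since $\Sigma$ is at most twice the sum in the lemma, it suffices to achieve every positive rate $R<-\log\Sigma-1$.

Let $P_j=\min(1,\Sigma D_j)$, so that $1=P_0\ge\dots\ge P_J$. The source superposes $J$ Gaussian layers, and layer $j$ has power $P_{j-1}-P_j$. By successive cancellation, team $j$ can decode layers $1,\dots,j$ if the rate of each layer $l$ is at most
\[
\varrho_l=\log\frac{1+(A_l-1)P_{l-1}}{1+(A_l-1)P_l}.
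\]
If $P_l=1$, then $\varrho_l=0=\log(P_{l-1}/P_l)$. Otherwise
\[
\varrho_l\ge\log\frac{A_lP_{l-1}}{1+A_lP_l}\ge\log\frac{P_{l-1}}{P_l}-\frac1{\Sigma A_lD_l}.
\]
Summing gives $\sum_{l\le j}\varrho_l\ge-\log P_j-1>R-\log D_j$ for $0\le j\le J$. As $D_J=1$, we can split the message into parts of rates $R_l\le\varrho_l$, filling the layers in order. Then $\sum_{l>j}R_l$ is either zero or less than $\log D_j$.

Team $j$ uses its own independent Gaussian codebook, indexed by the first $j$ parts. All of its members send the same codeword with power $\frac12$. The error event in which part $j+1$ is the first wrong part has vanishing probability if $\sum_{l>j}R_l<\log D_j$. So the destination decodes the message. \eop

\section{$k$ Relays Against the Cut-Set Bound}\label{sec:select}

In this section and the next we put
\[
n=\frac Nk,\qquad \delta=\frac{C_k}{k}+13.
\]

Here is the idea of the selection. We move through the relays in order of increasing $g_i$ and take the longest step that keeps the loss at the current cut below $\delta+3\log n$. Passing a cluster of $m$ similar relays shortens a step by $3\log m$. The clusters we meet have average size $O(n)$, so $k$ steps cover a range of $k\delta-O(k)$, which exceeds $C_k$. An exceptionally large cluster gets a team of several relays. The following lemma, proven in Appendix~\ref{app:sel}, is the result.

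\begin{lemma}\label{lem:sel}
There are a chain, weights $\theta_q\ge0$ with $\sum_q\theta_q\le10kn^3\delta^2$, and a set $\mathcal I$ of at most $k$ indices such that
\[
e^{-C_k}\lesssim\sum_{q\in\mathcal I}\frac{\max(n^3e^\delta,\theta_q)}{c_q}.
\]
\end{lemma}

\textit{Proof of \eqref{eq:cut}:} Since $c_q\ge e^{\Ct}$ and $\delta^2\le e^\delta$, Lemma~\ref{lem:sel} gives $e^{-C_k}\lesssim kn^3e^{\delta}e^{-\Ct}$. That is,
\[
\Ct\le\frac{k+1}{k}C_k+3\log N-2\log k+O(1).
\]
Multiply by $\frac k{k+1}$ and note that $\frac{\log k}{k+1}=O(1)$. \eop

The same lemma gives a bound against the capacity when $\delta\ge2\log k$. In that case $k\delta^2\le\delta^2e^{\delta/2}\lesssim e^\delta$, so every $\theta_q\lesssim n^3e^\delta$. Lemmas~\ref{lem:sel} and~\ref{lem:ub} then give $e^{-C_k}\lesssim n^3e^\delta e^{-C}$. Hence
\begin{equation}\label{eq:large}
C\le C_k+\delta+3\log n+O(1)\qquad\text{if }\delta\ge2\log k.
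\end{equation}

\section{$k$ Relays Against the Capacity}\label{sec:sim}

For smaller $\delta$ we transform codes. The next two lemmas relate the capacities of different networks. We write $C(g,h)$ for the capacity with gain vectors $g$ and $h$.

\begin{lemma}\label{lem:cmp}
Let $\alpha,\beta>0$.
\begin{itemize}
\item[(a)] $C(\alpha g,h)\le C(g,h)+\log(1+\alpha)$.
\item[(b)] Deleting a set $D$ of relays with $\sum_{i\in D}h_i\le\sqrt\beta$, and dividing all other $h_i$ by $\sqrt\beta$, lowers the capacity by at most $\log(1+2\beta)$.
\item[(c)] Replacing a set $A$ of relays by one relay with gains $g_*\ge\sum_{i\in A}g_i$ and $h_*\ge\sum_{i\in A}h_i$ does not lower the capacity.
\end{itemize}
\end{lemma}

\textit{Proof:} In each part we start from a plain scheme for the original network and apply \eqref{eq:multi}.

(a) Take a scheme for $(\alpha g,h)$. Let $\Omega=X+W$ with $W\sim\CN(0,I/\alpha)$ independent of everything else. In the network $(g,h)$ the source sends $\sqrt\alpha(X-\Omega)$, which has unit power. Relay $i$ adds $\sqrt{\alpha g_i}\,\Omega$ to its observation, obtains $\sqrt{\alpha g_i}X+Z_i$, and applies its original map. The resulting mutual information is
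\[
I(X;Y|\Omega)\ge I(X;Y)-I(X;\Omega)\ge I(X;Y)-T\log(1+\alpha).
\]

(b) With the same maps, the new destination observes $Y'=\sum_{i\notin D}h_iX_i+\sqrt\beta Z'$, up to scaling. Take $Z'$ independent of $Z$. Then $Y-Y'$ has power at most $1+2\beta$. Writing $\hh$ for differential entropy,
\[
I(X;Y)-I(X;Y')\le I(X;Y|Y')\le\hh(Y-Y')-\hh(Z)\le T\log(1+2\beta).
\]

(c) Let $v_i=\sqrt{g_i/g_*}$ for $i\in A$, so that $|v|\le1$; if $g_*=0$, take $v=0$. From its observation $Y_*$ the new relay forms $vY_*$ and adds independent Gaussian noise of covariance $I-vv^{\mathsf T}$. Given $X$, the result has the law of $(Y_i)_{i\in A}$. The relay applies the original maps and sends $\sum_{i\in A}h_iX_i/h_*$, or zero if $h_*=0$. This has power at most $1$ by the triangle inequality. \eop

\begin{lemma}\label{lem:sat}
Consider a network with at most $k$ relays and capacity $C^0$. Let $S$ be a set of relays with $\log h_i^2\ge C^0+9k$ for all $i\in S$. Increasing the gains $h_i$, $i\in S$, by arbitrary amounts raises the capacity by at most $\log3$.
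\end{lemma}

Lemma~\ref{lem:sat} is proven in Appendix~\ref{app:sat}. Its term $9k$ is harmless because it will be spread over about $k$ steps.

\medbreak
\textit{Proof of the guarantees in Theorems~\ref{thm:cap} and~\ref{thm:eps}:} We first show that every network satisfies
\begin{equation}\label{eq:small}
C\le C_k+\delta+3\log n+\log\delta+O(1).
\end{equation}
Put
\[
M=\lceil n\delta\rceil,\qquad\beta=n^2e^\delta,\qquad J=k-\lfloor N/M\rfloor\ge k(1-1/\delta)\ge k/2.
\]

Sort the relays by increasing $h_i$ and cut them into consecutive windows $\mathcal W_0,\dots,\mathcal W_J$, as follows. Let $x_0=1$. For $j\ge1$ let $x_j$ be the smallest $h_i$ among the relays not yet assigned. For $j<J$, let $\mathcal W_j$ be the longest initial segment of the unassigned relays that satisfies
\[
|\mathcal W_j|\max_{i\in\mathcal W_j}h_i\le\sqrt\beta\,x_j.
\]
The window $\mathcal W_0$ may be empty, and we stop if the relays run out. The last window $\mathcal W_J$ receives all remaining relays.

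Suppose that $\mathcal W_J$ is not empty. By maximality, $(|\mathcal W_j|+1)x_{j+1}>\sqrt\beta x_j$ for all $j<J$. The $J$ numbers $|\mathcal W_j|+1$ have mean at most $2n+1\le3n$. The inequality of arithmetic and geometric means (AM--GM) therefore gives
\begin{equation}\label{eq:top}
\log x_J^2\ge J\log\frac{\beta}{9n^2}\ge k(1-1/\delta)(\delta-3)\ge k(\delta-4)=C_k+9k.
\end{equation}

Split each $\mathcal W_j$ with $j\ge1$ into $\lceil|\mathcal W_j|/M\rceil$ groups of at most $M$ relays. In each group choose a leader with the largest $g_i$. The set $\Gamma$ of leaders has size at most $J+\lfloor N/M\rfloor=k$.

Now delete $\mathcal W_0$, divide every $h_i$ by $\sqrt\beta$, and divide every $g_i$ by $M$. By Lemma~\ref{lem:cmp}(a) and (b), the capacity drops by at most $\log(1+M)+\log(1+2\beta)$. After this scaling, the sum of the $g_i$ in any group is at most the original $g$ of its leader. For a group in $\mathcal W_j$ with $j<J$, the sum of the $h_i$ is at most $x_j$, and hence at most the original $h$ of its leader.

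By Lemma~\ref{lem:cmp}(c), the scaled network is therefore no better than the subnetwork $\Gamma$ with its original gains, provided that we sufficiently increase $h_i$ for the leaders in $\mathcal W_J$. By \eqref{eq:top} and Lemma~\ref{lem:sat}, that increase adds at most $\log3$ to $C_\Gamma$. Thus
\[
C\le C_k+\log3+\log(1+M)+\log(1+2\beta),
\]
which gives \eqref{eq:small}.

Use \eqref{eq:large} when $\delta\ge2\log k$ and \eqref{eq:small} otherwise. In both cases
\[
C\le\frac{k+1}{k}C_k+3\log\frac Nk+\log\Big(1+\min\Big\{\frac{C_k}k,\log k\Big\}\Big)+O(1).
\]
This implies \eqref{eq:cap}. The guarantee of Theorem~\ref{thm:eps} follows from the same inequality, because $\log(1+x)\le\epsilon x+\log(1/\epsilon)$ for $x\ge0$. \eop

\section{Networks That Attain the Gaps}\label{sec:tight}

We repeat each relay of a staircase network, like that of \cite[Lemma 2]{NOF}, many times. Fix an integer $1\le Q\le k$ and a number $\lambda\ge4$. Let $m=\lfloor N/(Q+1)\rfloor\ge N/(4Q)$. For each $q=0,\dots,Q$, take $m$ relays of type $q$ with
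\[
g=\lambda^q,\qquad h^2=\lambda^{Q-q},
\]
except that type $0$ has $h^2=\Theta$ and type $Q$ has $g=\Theta$, where $\Theta\ge m^3\lambda^Q$. Any remaining relays have zero gains.

\subsection{An Upper Bound on $C_k$}

Consider a subnetwork with $k_p$ relays of type $p$, where $\sum_pk_p\le k$. For $0\le q<Q$, let $S_q$ consist of its relays of type at most $q$, and let $s_q=\sum_{p\le q}2^{q-p}(1+k_p)\lambda^p$. This is a chain for the subnetwork. Since $\lambda\ge4$, we have $c_q\le\lambda^{Q-1}x_qy_q^2$, where
\[
x_q=\sum_{p\le q}2^{p-q}(1+k_p),\qquad y_q=1+\sum_{p>q}2^{q+1-p}k_p.
\]
Here $\sum_qx_q\le4k$ and $\sum_qy_q\le3k$. By AM--GM, $\sum_q1/(x_qy_q^2)\ge Q^4/(36k^3)$. Lemma~\ref{lem:ub} now gives
\begin{equation}\label{eq:exCk}
C_k\le(Q-1)\log\lambda+3\log k-4\log Q+O(1).
\end{equation}

\subsection{Tightness of Theorem~\ref{thm:cut}}

We claim that
\begin{equation}\label{eq:excut}
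\Ct\ge(Q-1)\log\lambda+3\log m-\log8,
\end{equation}
and that the same bound holds for $\Cb$ if $\lambda\ge m^2$.

For $\Ct$, fix a cut $\Lambda$. Let $q$ be the largest type with at least $m/2$ relays in $\lbar$. If there is no such type, or if $q=Q$, a link of gain $\Theta$ crosses the cut and the claim holds. Otherwise $\sum_{\lbar}g_i\ge m\lambda^q/2$, and type $q+1$ gives $(\sum_\Lambda h_i)^2\ge m^2\lambda^{Q-q-1}/4$. This proves \eqref{eq:excut}.

For $\Cb$, let a relay $i$ of type $q$ send $(\xi_q+\xi_i')/\sqrt2$, where $X$ and all the $\xi_q$ and $\xi_i'$ are independent $\CN(0,1)$. The value of the cut $\Lambda$ is
\[
\log\Big(1+\sum_{\lbar}g_i\Big)+\log(1+v),\qquad v=\operatorname{Var}\Big(\sum_\Lambda h_iX_i\,\Big|\,X_{\lbar}\Big).
\]
Let $q$ be the largest type that meets $\lbar$. If there is none, or if $q=Q$, the value is at least $\log(\Theta/2)$. Otherwise there are two cases.
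\begin{itemize}
\item At least $m/2$ relays of type $q$ lie in $\lbar$. Then $\sum_{\lbar}g_i\ge m\lambda^q/2$, and $\xi_{q+1}$ gives $v\ge m^2\lambda^{Q-q-1}/2$.
\item Fewer than $m/2$ do. Then $\sum_{\lbar}g_i\ge\lambda^q$, and the private parts $\xi_i'$ of type $q$ give $v\ge m\lambda^{Q-q}/4$.
\end{itemize}
In both cases the product is at least $m^3\lambda^{Q-1}/4$, since $\lambda\ge m^2$. This proves the claim.

Combining \eqref{eq:exCk} and \eqref{eq:excut},
\[
\frac k{k+1}\Ct-C_k\ge\frac{3k}{k+1}\log N-3\log k+\log Q-\frac{(Q-1)\log\lambda}{k+1}-O(1),
\]
and likewise for $\Cb$ if $\lambda\ge m^2$. The choice $Q=k$, $\lambda=4$ shows that \eqref{eq:cut} is tight.

For $\Cb$, put $L=\log(eN/k)$ and choose $Q=\lceil k/L\rceil$ and $\lambda=4m^2$. Then $m\le LN/k$, so $\log\lambda\le4L$ and $(Q-1)\log\lambda\le4k$. This gives \eqref{eq:cuttight}. \eop

\subsection{Tightness of Theorems~\ref{thm:cap} and~\ref{thm:eps}}

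Take $Q=1$. By \eqref{eq:exCk}, $C_k\le3\log k+O(1)$ for every $\Theta$. We show that $C\ge3\log N-O(1)$ when $\Theta$ is large.

Divide time into one long phase and two short phases. In the long phase the source sends a first message with a Gaussian codebook. The type-$0$ relays quantize their observations with a fixed finite quantizer, fine enough that together they retain mutual information at least $\log(1+m)-1$. At the same time, the type-$1$ relays coherently send a second message at rate $\log(1+m^2)$.

In one short phase, the source gives the second message to the type-$1$ relays. In the other, the type-$0$ relays take turns delivering their quantized observations. Both short phases use only links of gain $\Theta$, so their share of the time tends to zero as $\Theta\to\infty$. Hence $C\ge3\log m-2$ for large $\Theta$.

For $\rho=\frac k{k+1+\epsilon}$ with $0\le\epsilon\le1$, it follows that
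\[
\rho\Big(C-3\log\frac Nk\Big)\ge3\rho\log k-O(1)=3\log k-O(1)\ge C_k-O(1).
\]
This completes the proofs of Theorems~\ref{thm:cap} and~\ref{thm:eps}. \eop

\section{Conclusions}

Keeping $k$ of the $N$ relays of a Gaussian diamond network costs a fraction $\frac1{k+1}$ of the capacity and a beamforming loss of $\frac{3k}{k+1}\log\frac Nk$. Measuring against the cut-set bound adds $\log k$. These terms are optimal for all $N$ and $k$ up to iterated logarithms. Whether \eqref{eq:intro2} holds without the term $\log\log(ek)$ remains open.

\appendices

\section{The Harmonic Upper Bound\\ \emph{(proof of Lemma~\ref{lem:ub})}}\label{app:ub}

Fix a plain scheme. In this appendix, information quantities are divided by $T$, and differential entropy $\hh$ is shifted so that $\hh(\CN(0,\tau I))=\log\tau$. We write $\|\xi\|^2=\frac1T\EE|\xi|^2$, so that $\hh(\xi)\le\log\|\xi\|^2$. With $R=I(X;Y)$, it suffices by \eqref{eq:multi} to prove $\sum_qe^R/c_q\lesssim1$.

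For an independent $W_\tau\sim\CN(0,\tau I)$, put
\[
\psi(\tau)=\hh(X+W_\tau),\qquad F(\tau)=\tau^{-2}\big\|\EE[W_\tau\,|\,X+W_\tau]\big\|^2\le1/\tau.
\]
Then $F(\tau)$ is the normalized Fisher information of $X+W_\tau$. We use three classical facts \cite{DCT}, valid for every finitely valued $X$: the function $F$ is nonincreasing, $\psi'=F$ (de Bruijn), and $\psi\ge-\log F$ (Stam).

The two costs mentioned after Lemma~\ref{lem:ub} are defined as follows. Let $S_{-1}=\emptyset$, $V_q=Z+\sum_{i\in S_q}h_iX_i$ and $\tau_q=1/(2s_q)$. Put
\[
r_q=\hh(V_q|X)-\hh(V_{q-1}|X),\qquad \eta_q=\psi(\tau_q)-\psi(\tau_q/2).
\]
The relay signals are independent given $X$, so $r_q=I(Y_{S_q\setminus S_{q-1}};V_q|X)\ge0$. The facts above give
\begin{equation}\label{eq:eta}
0\le\eta_q\le\log2,\qquad F(\tau_q)\le4s_q\eta_q.
\end{equation}
Write $r_{>q}=\sum_{p=q+1}^Qr_p$ and $\eta_{<q}=\sum_{p<q}\eta_p$. Fix $q$ in Steps 1 to 3.

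\textit{Step 1: The destination side.} Let $U=\sum_{i\notin S_q}h_iX_i$. Let $V'$ be $V_q$ with $Z$ replaced by an independent copy $Z'$. Then
\begin{align*}
R&\le I(X;V')+\hh(Y|V')-\hh(Y|V',X,X_{S_q})\\
&\le I(X;V_q)+\hh(U+Z-Z')-\hh(U+Z|X).
\end{align*}
By data processing,
\[
\hh(U+Z|X)=I(U;U+Z|X)\ge I(U;Y|X)=\hh(Y|X)-\hh(V_q|X)\ge r_{>q}.
\]
Therefore
\begin{equation}\label{eq:s1}
R\le I(X;V_q)+\log(2+H_q^2)-r_{>q}.
\end{equation}

\textit{Step 2: The source side.} Let $G=\sum_{i\in S_q}g_i$ and $s=2s_q-G\in[s_q,2s_q]$. Let $X'=X+W$, with $W\sim\CN(0,I/s)$ independent of everything else. Since $I(X;V_q|X')\le I(X;Y_{S_q}|X')\le\log(1+G/s)\le\log2$, we have
\[
I(X;V_q)\le\psi(1/s)-\hh(X'|V_q)+\log2.
\]
Stam's inequality conditioned on $V_q$, followed by Jensen's inequality, gives
\[
-\hh(X'|V_q)\le\log F_q,\qquad F_q:=s^2\big\|\EE[W|X',V_q]\big\|^2.
\]
Since $\tau_{p+1}\le\tau_p/2$ and $\psi(\tau_0)\le\log\frac32$, we also have $\psi(1/s)\le\psi(\tau_q)+\log2\le\log3-\eta_{<q}$. Together with \eqref{eq:s1}, these bounds yield
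\begin{equation}\label{eq:s2}
\frac{e^R}{c_q}\le12\,\frac{F_q}{s_q}\,e^{-\eta_{<q}-r_{>q}}.
\end{equation}

\textit{Step 3: Bounding $F_q$.} Let $\zeta_p=\sum_{i\in S_p\setminus S_{p-1}}\sqrt{g_i}Z_i$ and
\[
W''=\frac{sW+\sum_{p\le q}\zeta_p}{2s_q}\sim\CN(0,\tau_qI).
\]
Then
\[
X+W''=\frac{sX'+\sum_{i\in S_q}\sqrt{g_i}Y_i}{2s_q}
\]
is a sufficient statistic of $(X',Y_{S_q},Z)$ for $X$. Consequently $\EE[W''|X',Y_{S_q},Z]=\EE[W''|X+W'']$.

The pair $(X',V_q)$ is a function of $(X',Y_{S_q},Z)$, and also a function of $(X,W,V_q)$. Take conditional expectations given $(X',V_q)$ in the identity $sW=2s_qW''-\sum_{p\le q}\zeta_p$. Conditional expectation is a contraction and $W$ is independent of $(X,V_q,\zeta_p)$, so
\[
\sqrt{F_q}\le\sqrt{F(\tau_q)}+\sum_{p\le q}\big\|\EE[\zeta_p|X,V_q]\big\|.
\]

The vector $\zeta_p$ is white Gaussian, is independent of $X$, and has variance at most $s_p\le2^{p-q}s_q$. Given $X$, the vector $V_q$ is obtained from $V_p$ by adding independent terms. Hence
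\[
I(\zeta_p;X,V_q)\le I(Y_{S_p\setminus S_{p-1}};V_p|X)=r_p.
\]
The Gaussian distortion-rate bound says that the error in estimating $\zeta_p$ from $(X,V_q)$ is at least $e^{-r_p}$ times its variance. So $\|\EE[\zeta_p|X,V_q]\|^2\le2^{p-q}s_q(1-e^{-r_p})$. By \eqref{eq:eta}, the Cauchy--Schwarz inequality and $\sum_{j\ge0}2^{-j/2}<4$,
\begin{equation}\label{eq:s3}
\frac{F_q}{s_q}\le8\eta_q+8\sum_{p\le q}2^{-(q-p)/2}(1-e^{-r_p}).
\end{equation}

\textit{Step 4: Summation.} Insert \eqref{eq:s3} into \eqref{eq:s2} and sum over $q$. Since $\eta_q\le\log2$,
\[
\sum_q\eta_qe^{-\eta_{<q}}\le2\sum_q\big(e^{-\eta_{<q}}-e^{-\eta_{<q}-\eta_q}\big)\le2.
\]
For the other terms put $w_q=e^{-r_{>q}}$, so that $0<w_{-1}\le\dots\le w_Q=1$. For $p\le q$,
\[
(1-e^{-r_p})w_q=\Big(1-\frac{w_{p-1}}{w_p}\Big)w_q\le w_q-w_{p-1}.
\]
For a fixed difference $j=q-p$, the right-hand side sums over $p$ to at most $j+1$. Hence
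\[
\sum_q\frac{e^R}{c_q}\le96\Big(2+\sum_{j\ge0}(j+1)2^{-j/2}\Big)\lesssim1.
\]
\eop

\section{Selecting the Relays\\ \emph{(proof of Lemma~\ref{lem:sel})}}\label{app:sel}

Order the relays so that $g_1\le\dots\le g_N$, and let $H(t)=\sum_{i>t}h_i$. Put $M=n\delta$ and $\beta=n^3e^\delta$.

\textit{The chain.} Start with $A_0=1$. Given $A_q$, let $t_q$ be the number of relays with $1+g_i\le4A_q$. If $H(t_q)=0$, put $Q=q$ and stop. Otherwise let $u_{q+1}$ be the least index with $H(u_{q+1})\le H(t_q)/2$, and let $v_{q+1}$ be the least index with $H(v_{q+1})\le H(t_q)/4$. Define
\[
\mathcal B_{q+1}=\{u_{q+1},\dots,v_{q+1}\},\qquad A_{q+1}=1+g_{u_{q+1}}.
\]
Then $t_q<u_{q+1}\le t_{q+1}$, so the construction ends and $A_{q+1}>4A_q$. Moreover,
\[
\sum_{i\in\mathcal B_{q+1}}h_i=H(u_{q+1}-1)-H(v_{q+1})\ge H(t_q)/4.
\]
Since $H(u_{q+2})\le H(t_{q+1})/2\le H(t_q)/4$, we have $u_{q+2}\ge v_{q+1}$. The $u_q$ are strictly increasing, so no relay lies in more than two blocks $\mathcal B_q$.

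Let $S_q=\{1,\dots,t_q\}$, $s_0=1+\sum_{i\in S_0}g_i$, and $s_q=2s_{q-1}+\sum_{i\in S_q\setminus S_{q-1}}g_i$. This is a chain, with $H_q=H(t_q)$. The ratios $\nu_q=s_q/A_q$ satisfy $\nu_0\le1+4t_0$ and $\nu_q\le\nu_{q-1}/2+4(t_q-t_{q-1})$. Hence $\sum_q\nu_q\le2(1+4N)\le10N$.

\textit{The teams.} For $1\le q\le Q$, let team $q$ consist of the $\lceil|\mathcal B_q|/M\rceil$ relays of $\mathcal B_q$ with the largest $h_i$. Its members have $1+g_i\ge A_q$. Its total amplitude $b_q$ is at least $H_{q-1}/(4\mu_q)$, where $\mu_q=\min(|\mathcal B_q|,M)$. With $b_{Q+1}=0$ and $\mu_{Q+1}=1$, this also holds for $q=Q+1$. Note that $\sum_q\mu_q\le2N+1\le3N$.

Define $\theta_q=\nu_q\mu_{q+1}^2$ for $0\le q\le Q$. Then $\sum_q\theta_q\le10NM^2=10kn^3\delta^2$. For $p\le q$,
\begin{equation}\label{eq:term}
\frac1{A_p(1+b_{q+1}^2)}\le\frac{16\mu_{q+1}^2}{A_p(1+H_q^2)}=\frac{16\,\theta_qA_q}{A_p\,c_q}.
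\end{equation}

\textit{The greedy choice.} Let $J=k-\lfloor2N/M\rfloor$, so that $J\ge k(1-2/\delta)\ge k/2$. Start with $p_0=0$. Given $p_j$ with $j<J$, let $p_{j+1}$ be the least $q\in(p_j,Q]$ with
\[
\theta_qA_q>\beta A_{p_j}.
\]
If there is no such $q$, put $p_{j+1}=Q+1$ and stop. Select the teams $p_j$ with $j\ge1$ and $p_j\le Q$. There are at most $J$ of them, and $\sum_q|\mathcal B_q|\le2N$, so they contain at most $J+\lfloor2N/M\rfloor=k$ relays. By Lemma~\ref{lem:lb}, their harmonic sum is at least $e^{-C_k-2}$. We bound its terms.

Whenever $p_{j+1}$ is defined, let $q_j=p_{j+1}-1$, and let $\mathcal I$ be the set of these indices. They are distinct, and there are at most $J$ of them. If $q_j>p_j$, the choice of $p_{j+1}$ gives $\theta_{q_j}A_{q_j}/A_{p_j}\le\beta$. If $q_j=p_j$, this ratio equals $\theta_{q_j}$. By \eqref{eq:term}, the $j$th term of the harmonic sum is at most $16\max(\beta,\theta_{q_j})/c_{q_j}$.

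This accounts for every term unless $J$ teams were selected. In that case the term $1/A_{p_J}$ remains. By the greedy rule and AM--GM,
\[
A_{p_J}\ge\prod_{j=1}^J\frac{\beta}{\nu_{p_j}\mu_{p_j+1}^2}\ge\Big(\frac{\beta}{(10N/J)(3N/J)^2}\Big)^J\ge\Big(\frac{e^\delta}{720}\Big)^J.
\]
Thus $\log A_{p_J}\ge k(1-2/\delta)(\delta-7)\ge k(\delta-9)\ge C_k+4$. In either case,
\[
e^{-C_k-2}-e^{-C_k-4}\le16\sum_{q\in\mathcal I}\frac{\max(\beta,\theta_q)}{c_q}.
\]
\eop

\section{Strong Links to the Destination\\ \emph{(proof of Lemma~\ref{lem:sat})}}\label{app:sat}

Let $h'$ be the increased gain vector. By Lemma~\ref{lem:cmp}(a), $C(g,h')\le C(g/2,h')+\log3$. It therefore suffices to show that $C(g/2,h')\le C^0$. Suppose not, and choose $R$ with
\[
C^0<R<\min\{C(g/2,h'),\,C^0+1\}.
\]
Take reliable codes of rate $R$ and length $T\to\infty$ for the network $(g/2,h')$, with relay maps $f_i$. We will simulate them in the network $(g,h)$ using shared randomness. By Fano's inequality and \eqref{eq:multi}, this contradicts $R>C^0$.

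\textit{Quantization.} Each relay treats each real component $y$ of its observation independently, as follows. The shared randomness supplies $\sigma=\chi_3/\sqrt2$, where $\chi_3$ is the length of a standard Gaussian vector in $\mathbb R^3$, and a dither $u$ uniform on $[-\sigma,\sigma]$. The relay computes
\[
\iota=\operatorname{round}\Big(\frac{y+u}{2\sigma}\Big),\qquad\tilde y=2\sigma\iota-u.
\]
Given $\sigma$, the error $\tilde y-y$ is uniform on $[-\sigma,\sigma]$ and independent of $y$. One coordinate of a uniform point on the unit sphere in $\mathbb R^3$ is uniform on $[-1,1]$, so the error is exactly $\mathcal N(0,\frac12)$.

Hence the message and the vectors $\widetilde Y_i/\sqrt2$ have the same joint law as the message and the relay observations in $(g/2,h')$. Let $\iota_i\in\mathbb Z^{2T}$ be the index vector of relay $i$. Relays outside $S$ send $f_i(\widetilde Y_i/\sqrt2)$. Each relay $i\in S$ sends $\phi_i(\iota_i)$, where the shared codewords $\phi_i(\cdot)$ are independent $\CN(0,I)$ vectors. The power constraints hold in expectation.

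\textit{A short list.} Let $\iota^0$ be the index that would result without receiver noise. It is determined by the message and the dithers. If the noise component is $z$, then $|\iota-\iota^0|\le1+|z|/(2\sigma)$, and the right-hand side has mean $1+1/\pi<2$. There are $\ell\le2kT$ real components in total. By the law of large numbers, the full index vector lies within $\ell_1$-distance $2\ell$ of its noiseless version with probability tending to one.

The number of integer points in such a ball is at most $2^\ell\binom{3\ell}{\ell}\le16^\ell\le e^{6kT}$. So the destination can form a list of at most $\lceil e^{TR}\rceil e^{6kT}$ index vectors that contains the true one with probability tending to one. The list does not depend on the codewords $\phi_i$.

\textit{Decoding.} Each candidate on the list determines all relay inputs, and hence a noiseless output at the destination. Keep the candidates whose output is within Euclidean distance $\sqrt{2T}$ of $Y$. The true candidate is kept with probability tending to one.

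Suppose that a candidate has a wrong index for some $i\in S$. The corresponding codeword is independent of $Y$ and of the other terms in that candidate's output. Multiplying the volume of the ball by the maximum of the Gaussian density, we see that the candidate is kept with probability at most
\[
\frac{(2T)^T}{T!\,h_i^{2T}}\le\Big(\frac{2e}{h_i^2}\Big)^T.
\]
Since $R+6k+\log(2e)<C^0+9k\le\log h_i^2$, the union bound shows that the destination recovers all $\iota_i$, $i\in S$, with probability tending to one. It then adds
\[
\sum_{i\in S}\big[h_i'f_i(\widetilde Y_i/\sqrt2)-h_i\phi_i(\iota_i)\big]
\]
to $Y$. The result is the output of the network $(g/2,h')$, from which it decodes the message. \eop

\end{document}
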